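\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\def\proof{\noindent{\bf Proof --~}}
\def\cqfd{\hfill$\square$\medskip}
\def\sgn{\mathrm{sign}}

\begin{document}

\begin{center}
{\LARGE Negative circuits and sustained oscillations:\\[2mm]
a short proof by the least-index rule}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract:}
Richard proved that an asynchronous automata network on a product of
finite integer intervals cannot have a cyclic attractor unless its
interaction graph has a negative circuit. We give a short and
self-contained proof. Always update the unstable automaton of smallest
index. If this process cycles, a single invariant shows that the largest
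automaton updated along the cycle has a negative path to itself. It also
follows that this one updating rule drives every network without
negative circuit to a fixed point, from every initial state.

\section{Introduction}

What is known about a gene network is often limited to its
\emph{interaction graph}, a signed directed graph recording which genes
activate or repress which others. Thomas \cite{T81} proposed two rules
for reading dynamical information from this graph:
\begin{enumerate}
\item a network with several stable states has a \emph{positive circuit};
\item a network with sustained oscillations has a \emph{negative circuit}.
\end{enumerate}
Both rules are now theorems for asynchronous automata networks, the
discrete models that go back to \cite{T73}; see \cite{R19} for a survey.
Our subject is the second one.

Remy, Ruet and Thieffry \cite{RRT08} established it for Boolean networks
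having an attractor that is a single cycle. Richard \cite{R10} then
proved it for all cyclic attractors, the automata taking values in
arbitrary finite intervals. His proof has two halves. The first traces
instabilities backwards along a trajectory, by induction on its length,
and settles the case where some state of the attractor has only one
unstable automaton. The second reduces the general case to this one: it
freezes an automaton, finds a smaller cyclic attractor in the modified
network, compares the local interaction graphs of the two networks, and
concludes by a second induction. For Boolean networks there is a simpler
route, for which we refer to Melliti, Regnault, Richard and Sen\'e
\cite{MRRS13}. One shows that a strongly connected network without
negative circuit becomes monotone after a relabelling of states, and
that a monotone network can be driven to a fixed point. The strongly
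connected components are then treated one after another.

Here we prove Richard's theorem in full (Theorem~\ref{thm:main}) by
checking one invariant along one cycle. The network is never modified,
and we need no decomposition into components, no relabelling and no
result on monotone maps. The cycle is obtained by always updating the
unstable automaton of smallest index. Since this rule does not refer to
the interaction graph, we also get a convergent updating rule common to
all networks without negative circuit (Corollary~\ref{cor:conv}).

Two ideas are borrowed. Following signs along a trajectory, from a state
with a single unstable automaton, is the idea of
\cite[Lemmas 1--3]{R10}; see also the causality chains of Noual
\cite{N16}. The least-index rule comes from the pivoting methods of
Murty \cite{M74} and Bland \cite{B77}, and looking at the largest index
that moves along a cycle is the classical way of proving that Bland's
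rule terminates. Our contribution is to combine the two, which to our
knowledge has not been done before. This removes the second half of
Richard's proof, and the invariant shortens the first half to a few
lines.

Section 2 fixes the notation and Section 3 contains the proof. Section 4
treats the unitary dynamics used for gene networks, and Section 5
discusses the scope of the argument on examples.

\section{Definitions}

Let $X=X_1\times\dots\times X_n$, where each $X_i$ is a finite interval
of integers with at least two elements, and let $F=(f_1,\dots,f_n)$ be a
map from $X$ to $X$. The indices $1,\dots,n$ are the \emph{automata} and
the points of $X$ are the \emph{states}. \emph{Updating} automaton $i$
at state $x$ means replacing $x_i$ by $f_i(x)$; the resulting state is
written $F_i(x)$. The direction of this update is
\[
f'_i(x)=\sgn(f_i(x)-x_i)\in\{-1,0,1\},
\]
and $i$ is \emph{unstable} at $x$ when $f'_i(x)\neq0$.

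\begin{definition}
The \emph{asynchronous state transition graph} $\Gamma(F)$ has vertex
set $X$, and an arc from $x$ to $F_i(x)$ whenever $i$ is unstable at
$x$. Its \emph{attractors} are the inclusion-minimal non-empty sets of
states that no arc leaves. An attractor with more than one state is
\emph{cyclic}.
\end{definition}

No arc leaves a fixed point of $F$. So, by minimality, a cyclic
attractor contains no fixed point.

\begin{definition}
The \emph{interaction graph} $G(F)$ has vertex set $\{1,\dots,n\}$. It
has an arc from $j$ to $i$ of sign $s\in\{-1,1\}$ when
$\sgn(f_i(x+e_j)-f_i(x))=s$ for some states $x$ and $x+e_j$, where $e_j$
is the $j$th unit vector.
\end{definition}

Loops are allowed, and so are parallel arcs of opposite signs.

\begin{remark}\label{rem:arc}\upshape
If two states $x,y$ differ only in coordinate $j$, and if
$f_i(x)\neq f_i(y)$, then $G(F)$ has an arc from $j$ to $i$ of sign
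\[
\sgn(y_j-x_j)\,\sgn(f_i(y)-f_i(x)).
\]
Indeed, when we go from $x$ to $y$ by unit steps, at least one step
changes $f_i$ in the direction of its total change.
\end{remark}

As in \cite{R10}, a \emph{path} of $G(F)$ is directed and may repeat
vertices and arcs. Its \emph{sign} is the product of the signs of its
arcs. We allow the empty path from a vertex to itself, which is
positive. A \emph{negative circuit} is a negative path from a vertex to
itself. A shortest negative circuit has no repeated vertex, since
otherwise it would split into two shorter closed paths, one of them
negative. So allowing repetitions does not weaken the results below.

\section{Main result}

The statement to be proved is Theorem 1 of \cite{R10}.

\begin{theorem}\label{thm:main}
A cyclic attractor in $\Gamma(F)$ forces a negative circuit in $G(F)$.
\end{theorem}

The \emph{least-index iteration} updates, at each step, the smallest
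unstable automaton, and stops if there is none. It follows arcs of
$\Gamma(F)$, and each state determines the next. As $X$ is finite, it
either stops at a fixed point of $F$ or enters a cycle, which we call a
\emph{least-index cycle}.

\begin{lemma}\label{lem:cycle}
If $F$ has a least-index cycle, then $G(F)$ has a negative circuit.
\end{lemma}

\proof
Let $C$ be such a cycle, and let $k$ be the largest automaton updated
along $C$. Since coordinate $k$ returns to its initial value, $k$ is
updated upwards at some state $u$ of $C$ and downwards at some state $v$
of $C$. Going round $C$ from $u$, we show that every state $x$ of $C$
satisfies:
\begin{equation}\tag{$*$}
\text{\emph{for each $i\leq k$ unstable at $x$, $G(F)$ has a path from
$k$ to $i$ of sign $f'_i(x)$.}}
\end{equation}
Taking $x=v$ and $i=k$ then gives a negative circuit.

At $u$ the smallest unstable automaton is $k$, and $f'_k(u)=1$, so the
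empty path proves $(*)$.

Suppose that $(*)$ holds at $x$, and let $y=F_j(x)$ be the next state of
$C$; thus $j\leq k$ and $j$ is unstable at $x$. Let $i\leq k$ be
unstable at $y$, and put $s=f'_i(y)$. If $f'_i(x)=s$, we already have
the required path. Otherwise $sf_i(x)\leq sx_i$, and since $y_i$ is
either $x_i$ or $f_i(x)$,
\[
sf_i(x)\leq sy_i<sf_i(y).
\]
By Remark~\ref{rem:arc}, $G(F)$ has an arc from $j$ to $i$ of sign
$f'_j(x)s$. Appending it to the path from $k$ to $j$ of sign $f'_j(x)$
given by $(*)$, we get a path from $k$ to $i$ of sign $s$. So $(*)$
holds at~$y$.
\cqfd

\noindent{\bf Proof of Theorem \ref{thm:main} --~}
Start the least-index iteration in a cyclic attractor. It stays there,
so it meets no fixed point and enters a cycle. Apply
Lemma~\ref{lem:cycle}.
\cqfd

The lemma also gives a constructive form of the fixed point theorem
\cite[Corollary 1]{R10}.

\begin{corollary}\label{cor:conv}
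When $G(F)$ has no negative circuit, the least-index iteration reaches a
fixed point of $F$ from every initial state, however the automata are
numbered.
\end{corollary}

\proof
By Lemma~\ref{lem:cycle} the iteration cannot enter a cycle, so it stops.
\cqfd

\begin{remark}\label{rem:local}\upshape
Every arc of the circuit was appended in the last step of the proof of
Lemma~\ref{lem:cycle}. Hence, if it goes from $j$ to $i$, there is a
transition from $x$ to $y=F_j(x)$ on $C$ such that
\begin{equation}\label{eq:witness}
s=f'_i(y)\notin\{0,f'_i(x)\}
\quad\text{and the arc has sign }f'_j(x)s.
\end{equation}
This is the condition defining the local graph at $x$ in
\cite[Definition 5]{R10}. As $C$ can be found inside any prescribed
cyclic attractor $A$, we have also proved the sharper statement
\cite[Lemma 5]{R10}: the union of these local graphs over $x\in A$ has a
negative circuit.
\end{remark}

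\section{A variant for gene regulatory networks}

In Thomas' models a concentration level changes by one unit at a time.
The corresponding \emph{unitary} transition graph is
$\Gamma[F]=\Gamma(\tilde F)$, where $\tilde F:X\to X$ has components
$\tilde f_i(x)=x_i+f'_i(x)$. It goes with a subgraph of $G(F)$ due to
Richard and Comet \cite{RC07} (see also \cite[Section 3]{R09}), which
keeps an interaction only if it makes $f_i$ cross a threshold adjacent
to $x_i$.

\begin{definition}\label{def:threshold}
The graph $G[F]$ has an arc from $j$ to $i$ of sign
$(y_j-x_j)\,\sgn(f_i(y)-f_i(x))$ whenever $x$ and $y=x\pm e_j$ are
states, and some number $\theta$ with
$|\theta-x_i|=|\theta-y_i|=\frac12$ lies between $f_i(x)$ and $f_i(y)$.
\end{definition}

The unitary variant \cite[Theorem 2]{R10} follows from the same lemma
(see Example~\ref{ex:threshold} for a point about the definition of
$G[F]$).

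\begin{theorem}\label{thm:unitary}
A cyclic attractor in $\Gamma[F]$ forces a negative circuit in $G[F]$.
\end{theorem}

\proof
The maps $\tilde F$ and $F$ have the same directions $f'_i$. Applying
Theorem~\ref{thm:main} and Remark~\ref{rem:local} to $\tilde F$, we get
a negative circuit whose arcs all satisfy (\ref{eq:witness}), with
$y=x+f'_j(x)e_j$. Take such an arc, from $j$ to $i$, and put
$\theta=y_i+s/2$, so that $s\theta<sf_i(y)$. If $i\neq j$, then
$x_i=y_i$ and $sf_i(x)\leq sx_i<s\theta$. If $i=j$, then $f'_i(x)=-s$,
so $\theta=x_i-s/2$ and $sf_i(x)\leq sx_i-1<s\theta$. In both cases
$\theta$ is as in Definition~\ref{def:threshold}, and the arc belongs to
$G[F]$.
\cqfd

\section{Concluding remarks}

The hypothesis of Lemma~\ref{lem:cycle} is strictly weaker than that of
Theorem~\ref{thm:main}.

\begin{example}\upshape
On $\{0,1\}^2$, let $F(x)=(\neg x_1\wedge\neg x_2,\,1)$. Then
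$00\to10\to00$ is a least-index cycle, while the only attractor is the
fixed point $01$.
\end{example}

However, the least-index cycle cannot be replaced by an arbitrary cycle
of $\Gamma(F)$, even one produced by updating the automata in turn.

\begin{example}[{\cite[Example 4]{R10}}]\upshape
On $\{0,1\}^3$, let $F(x)=(x_3,x_1,x_2)$. All arcs of $G(F)$ are
positive, but updating $2,1,3,2,1,3$ gives the cycle
\[
100\to110\to010\to011\to001\to101\to100.
\]
The least-index iteration goes from $100$ directly to the fixed point
$000$.
\end{example}

Finally, for $i\neq j$, Definition~\ref{def:threshold} admits both
thresholds $x_i\pm\frac12$, as does \cite{R09}. Definition 7 in the
arXiv version of \cite{R10} lists only $x_i+\frac12$. This appears to be
an oversight, since it is stated there that $G[F]=G(F)$ for Boolean
networks. Theorem~\ref{thm:unitary} does need both thresholds.

\begin{example}\label{ex:threshold}\upshape
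On $\{0,1\}^4$, let $f_i(x)=\neg x_{i-1}\vee(x_i\wedge\neg x_{i+2})$,
with indices modulo $4$. This map commutes with cyclic shifts, and
$F(1101)=1001$, $F(1001)=1011$. So the eight shifts of $1101$ and $1001$
form a cyclic attractor of $\Gamma[F]=\Gamma(F)$. The threshold
$x_i+\frac12$ can be crossed only when $x_i=0$, and then
$f_i(x)=\neg x_{i-1}$. Apart from positive loops, this threshold alone
therefore yields just the four negative arcs from $i-1$ to $i$, and no
negative circuit.
\end{example}

\begin{thebibliography}{99}

\bibitem{B77}
R. G. Bland, New finite pivoting rules for the simplex method,
\emph{Math. Oper. Res.}, 2 (1977) 103--107.

\bibitem{MRRS13}
T. Melliti, D. Regnault, A. Richard, S. Sen\'e, On the convergence of
Boolean automata networks without negative cycles, in: \emph{AUTOMATA
2013}, Lecture Notes in Computer Science, Vol. 8155, Springer, 2013,
124--138.

\bibitem{M74}
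K. G. Murty, Note on a Bard-type scheme for solving the complementarity
problem, \emph{Opsearch}, 11 (1974) 123--130.

\bibitem{N16}
M. Noual, Shortest trajectories and reversibility in Boolean automata
networks, arXiv:1606.02613, 2016.

\bibitem{RRT08}
E. Remy, P. Ruet, D. Thieffry, Graphic requirements for multistability
and attractive cycles in a Boolean dynamical framework,
\emph{Adv. Appl. Math.}, 41 (2008) 335--350.

\bibitem{R09}
A. Richard, Positive circuits and maximal number of fixed points in
discrete dynamical systems, \emph{Discrete Appl. Math.}, 157 (2009)
3281--3288; arXiv:0807.4229.

\bibitem{R10}
A. Richard, Negative circuits and sustained oscillations in asynchronous
automata networks, \emph{Adv. Appl. Math.}, 44 (2010) 378--392.
Statement numbers refer to arXiv:0907.5096.

\bibitem{R19}
A. Richard, Positive and negative cycles in Boolean networks,
\emph{J. Theor. Biol.}, 463 (2019) 67--76; arXiv:2201.08600.

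\bibitem{RC07}
A. Richard, J.-P. Comet, Necessary conditions for multistationarity in
discrete dynamical systems, \emph{Discrete Appl. Math.}, 155 (2007)
2403--2413.

\bibitem{T73}
R. Thomas, Boolean formalization of genetic control circuits,
\emph{J. Theor. Biol.}, 42 (1973) 563--585.

\bibitem{T81}
R. Thomas, On the relation between the logical structure of systems and
their ability to generate multiple steady states or sustained
oscillations, in: \emph{Springer Series in Synergetics}, Vol. 9,
Springer, 1981, 180--193.

\end{thebibliography}
\end{document}
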